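\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Bounds on the Isospin Splittings of Baryons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove bounds on the isospin splittings of baryons that hold for a wide
class of flavour-independent potentials, with the exact three-body wave
function and spin forces treated at first order. The combination
$(Quu)+(Qdd)-2(Qud)$ increases with the mass of the quark $Q$, but no faster
than the spin-averaged $\Sigma_Q-\Lambda_Q$ spacing. With measured masses as
the only input, this gives $\Sigma_c^+-\Sigma_c^0=-0.67\pm0.05$~MeV, which is
2.5 standard deviations above the present experimental value. We also obtain
the $\Sigma_b^0$ mass and upper limits on the spin-averaged $\Xi_c$ and
$\Xi_{cc}$ splittings. The proof establishes, for these potentials, the
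conjecture that two quarks come closer when the third is made heavier.
\end{abstract}

In a potential model, the members of an isospin multiplet are separated by the
quark-mass difference $\Delta m=m_d-m_u>0$ and by electric and magnetic
forces. Varga, Genovese, Richard and Silvestre-Brac \cite{VGRS1,VGRS2}
computed these effects with three potentials, called BCN, AL1 and AP1. They
could reproduce neither the positive $\Sigma_c^+-\Sigma_c^0$ nor the large
$\Xi_c^0-\Xi_c^+$ reported at the time. Both measurements have since changed,
and the first has changed sign \cite{Belle}. To compare potential models as a
whole with such data, one needs the range of values that they allow. The
central quantity is
\begin{equation}
\delta_Q=(Quu)+(Qdd)-2(Qud),
\end{equation}
formed from the masses of the $\Sigma_Q$ triplet. Table~\ref{Tab1} collects
measurements and earlier estimates.

\begin{table}[htb]
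\caption{\label{Tab1}Values of $\delta_Q$ (in MeV), taken or formed from the
published splittings.}
\centering
\begin{tabular}{lccc}
\hline
 & $\delta_s$ & $\delta_c$ & $\delta_b$\\
\hline
Experiment, 1996 \cite{Rosner} & $1.71\pm0.18$ & $-2.0\pm1.3$ & \\
Experiment, present \cite{Belle,KR} & $1.535\pm0.090$ &
$2.46^{+0.17}_{-0.34}$ & \\
Isgur \cite{Isgur} & & 1.6 & \\
Capstick \cite{Capstick} & & 1.8 & \\
BCN \cite{VGRS2} & 2.20 & 2.04 & 2.12\\
AL1 \cite{VGRS2} & 2.07 & 2.16 & 0.53\\
AP1 \cite{VGRS2} & 1.57 & 1.81 & 5.62\\
Karliner and Rosner, fits \cite{KR} & 1.53 & 1.92 & 0.41\\
\hline
\end{tabular}
\end{table}

The best-known general statement is Franklin's sum rule $\delta_s=\delta_c$
\cite{Franklin}, with its analogue $\delta_c=\delta_b$ \cite{Hwang}. It
assumes that the wave function of the light pair does not depend on the third
quark, and it comes with no bound on the error. Karliner and Rosner \cite{KR}
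dropped this assumption and fitted each flavour sector separately. Chiral
perturbation theory \cite{GHM} uses the $\Sigma_c$ splittings as input.

The influence of the third quark has been studied in particular models
\cite{CL,RT}. Rosner \cite{Rosner} conjectured that a heavier third quark
binds the pair more tightly, and Ref.~\cite{VGRS2} asked for an explanation
that does not rely on numerical work. We know of no general proof. Below we
prove this property and also limit the size of the effect by measured
hyperfine spacings. Franklin's rule then becomes a two-sided inequality.

We consider, at zero total momentum, the spin-independent Hamiltonian
\begin{equation}\label{H0}
H_0=\sum_{i=1}^3T_i+\sum_a v_a(z_a)\equiv T+W,\qquad
T_i=m_i+\frac{\mathbf p_i^2}{2m_i}\quad\text{or}\quad
\sqrt{\mathbf p_i^2+m_i^2}.
\end{equation}
The potential $W$ is a finite sum and does not depend on the masses. Each
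$z_a$ is a non-negative, rotation-invariant quadratic form in the relative
positions, such as $r_{ij}^2$ or the squared hyperradius. We require that
$v_a'$ be completely monotone, that is,
\begin{equation}\label{class}
(-1)^n\,v_a^{(n+1)}(z)\ge0\qquad\text{for } z>0,\quad n=0,1,2,\dots
\end{equation}
This admits $-1/r$, $\ln r$, $r^\beta$ with $0<\beta\le2$, and all their
positive combinations. In particular it admits the central parts of BCN, AL1
and AP1. We make the usual regularity assumptions. The sum of the negative
parts of the $v_a$ is form-bounded by $T$ with relative bound below one, and
the lowest level $E(m_1,m_2,m_3)$ is isolated and non-degenerate, with a
positive wave function.

The chromomagnetic and electromagnetic terms are
\begin{equation}\label{H1}
H_1=\sum_{i<j}\left[\frac{\alpha e_ie_j}{r_{ij}}
+(C_{ij}-\alpha e_ie_j)\,w_{ij}(r_{ij})\,
\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\right].
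\end{equation}
Here $w_{ij}\ge0$ is $2\pi/(3m_im_j)$ times a smeared delta function, and
$C_{ij}>0$ equals $2\alpha_s/3$ for one-gluon exchange. Both may depend on the
flavours of the pair, but not on the third quark. Baryon masses are computed
to first order in $H_1$ and in isospin breaking, with spin states of definite
isospin and the exact ground state of $H_0$ for each flavour content. We write
$q$ for a light quark of mass $m<m_s<m_c<m_b$, and set $w=w_{qq}$, $C=C_{qq}$.

Two conditions on the smearing will be used:
\begin{quote}
(a) $1/r-w(r)$ is non-increasing;\\
(b) $r\,w(r)$ and $r\,w_{qs}(r)$ are non-increasing.
\end{quote}
Since $w$ is integrable, (a) implies $1/r-w>0$. The Yukawa form
$e^{-r/r_0}/(4\pi r_0^2r)$ always satisfies (b), and satisfies (a) if
$m^2r_0^2\ge1/6$. BCN has this form, with $m^2r_0^2=0.60$. The Gaussian form
$e^{-r^2/r_0^2}/(\pi^{3/2}r_0^3)$ fails (b), but satisfies (a) if
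$m^2r_0^2\ge 4(3/2e)^{3/2}/(3\sqrt\pi)\simeq0.31$. AL1 and AP1 have this form,
with $m^2r_0^2=0.45$ and $0.41$ \cite{VGRS2}.

Our main result is that, for $m_{Q'}\ge m_Q$,
\begin{equation}\label{main}
\boxed{\;\delta_Q\;\le\;\delta_{Q'}\;\le\;\frac{S_{Q'}}{S_Q}\,\delta_Q\;},
\qquad S_Q=\frac{\Sigma_Q+2\Sigma_Q^*}{3}-\Lambda_Q ,
\end{equation}
where $S_Q$ is taken in the isospin limit. The lower bound holds under (a) and
the upper bound under (b). No model parameter appears in either. Both become
equalities for the non-relativistic harmonic oscillator, in which the motion
of the light pair decouples.

We shall deduce (\ref{main}) from two properties of $H_0$. Let $m_i'\ge m_i$
for $i=1,2,3$, and denote the two ground-state averages by $\av{\cdot}$ and
$\av{\cdot}'$. Let $r$ be any of the distances $r_{ij}$. Let $f=F(r^2)>0$ with
$F$ completely monotone, and let $g(r)\ge0$ be non-increasing. Then, whenever
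the averages are finite,
\begin{equation}\label{corr}
\frac{\av{fg}'}{\av{f}'}\;\ge\;\frac{\av{fg}}{\av{f}} .
\end{equation}
For $f=1$ this is the conjectured property: the probability that $r_{ij}$ lies
below any given value is a non-decreasing function of each mass. The choice
$f=1/r$ will limit the size of the effect. The second property is
\begin{equation}\label{sub}
E(m_1',m_2',m_3)-E(m_1,m_2',m_3)\;\le\;E(m_1',m_2,m_3)-E(m_1,m_2,m_3),
\end{equation}
and likewise for the other pairs of masses. Thus $\partial E/\partial m_1$ is
non-increasing in $m_2$ and in $m_3$. The case $m_1=m_2$, $m_1'=m_2'$ is
Lieb's baryon mass inequality \cite{Lieb}.

The proof writes the path integral as a superposition of Gaussians and applies
a correlation inequality to their widths. This idea is borrowed from work on
random surfaces \cite{Sellke} and on the polaron \cite{BMSV}. Other
correlation inequalities for Schr\"odinger operators are given in
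Ref.~\cite{Miyao}. We use the four-functions theorem \cite{Four} in the
following form. Let $\mu$ be a product of $\sigma$-finite measures on a
product of real intervals, and let $\wedge$ and $\vee$ denote the
componentwise minimum and maximum. If four non-negative measurable functions
obey $P_1(\kappa)P_2(\kappa')\le
P_3(\kappa\wedge\kappa')P_4(\kappa\vee\kappa')$ for all $\kappa$ and
$\kappa'$, then
\begin{equation}\label{four}
\int\! P_1\,d\mu\int\! P_2\,d\mu\;\le\;\int\! P_3\,d\mu\int\! P_4\,d\mu .
\end{equation}

Suppose first that $f$ and $g$ are bounded, and replace each $v_a(z)$ by
$v_a(z+\eta)$ with $\eta>0$, so that $W$ is bounded below. Set
\begin{equation}
\Psi=\left(e^{-\epsilon T}e^{-\epsilon W}\right)^n\Phi,\qquad
\Phi=\exp\Big(-\sum_{i<j}r_{ij}^2\Big).
\end{equation}
On translation-invariant functions, $e^{-\epsilon T}$ acts by convolution with
the product of the three free kernels. Hence $\av{\Psi|fg|\Psi}$ is an
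integral over positions $\mathbf x_i(k)$, $k=-n,\dots,n$, with
$\mathbf x_1(0)=0$. We collect the $N=6n+2$ remaining vectors into three
Cartesian columns $X^1,X^2,X^3\in\mathbb R^N$. The integrand is the product of
$f$ and $g$ at $k=0$, of $\Phi$ at $k=\pm n$, of the factors
$e^{-\epsilon v_a}$ at $k\ne0$, and of the free kernels between successive
times.

Every factor other than $g$ can be written as
\begin{equation}\label{mix}
\int_{[0,\infty)}\nu_\ell(d\kappa_\ell)\,
\exp\Big(-\kappa_\ell\sum_{c=1}^3X^c\cdot A_\ell X^c\Big),
\end{equation}
where $\ell$ labels the factor, $\nu_\ell$ is a finite positive measure, and
$A_\ell$ is a positive semidefinite $N\times N$ matrix independent of the
masses. For $\Phi$, the measure is a point mass at 1. By (\ref{class}),
$e^{-\epsilon v_a(z+\eta)}$ is bounded and completely monotone in $z$, as is
$F$. Bernstein's theorem states that such functions are Laplace transforms of
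finite positive measures \cite{Feller}. The non-relativistic kernel is itself
Gaussian, with $\nu_\ell$ concentrated at $\kappa_\ell=m_i/2\epsilon$. For the
relativistic kernel we use
\begin{equation}\label{subord}
e^{-\epsilon\sqrt{\mathbf p^2+m_i^2}}=\frac{\epsilon}{2\sqrt\pi}
\int_0^\infty\frac{ds}{s^{3/2}}\,e^{-\epsilon^2/4s}\,e^{-sm_i^2}\,
e^{-s\mathbf p^2}.
\end{equation}
The kernel of $e^{-s\mathbf p^2}$ is Gaussian with $\kappa_\ell=1/4s$, so
$\nu_\ell$ is $e^{-m_i^2/4\kappa_\ell}$ times a mass-independent measure.

Let $K(\kappa)=\sum_\ell\kappa_\ell A_\ell$. The measures are carried by the
product of half-lines on which the $\kappa_\ell$ of the kernels and of $\Phi$
are positive. There $K$ is positive definite. Indeed, a null vector would
describe three quarks that do not move, that coincide at $k=n$, and that
therefore all sit at $\mathbf x_1(0)=0$. Integrating over the positions gives
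\begin{equation}\label{rep}
\av{\Psi|fg|\Psi}=\int\prod_\ell\nu_\ell(d\kappa_\ell)\;J(\kappa)\,G(\kappa),
\qquad J=\pi^{3N/2}(\det K)^{-3/2},
\end{equation}
where $G(\kappa)$ is the mean of $g(r)$ in the Gaussian distribution defined
by $K$.

We need one fact about each of $G$, $J$ and $\nu_\ell$. First, $G$ is
non-decreasing in every $\kappa_\ell$. The components of $\mathbf r$ are
$u\cdot X^c$ for a fixed vector $u$, so they are independent centred Gaussians
of variance $u\cdot K^{-1}u/2$. This variance cannot increase with
$\kappa_\ell$, and $g$ is non-increasing.

Second, the trace of a product of two positive semidefinite matrices is
non-negative, so
\begin{equation}
\frac{\partial^2\ln J}{\partial\kappa_\ell\,\partial\kappa_j}
=\frac32\,{\rm Tr}\left[(K^{-1}A_\ell K^{-1})\,A_j\right]\ge0 .
\end{equation}
We integrate this over the rectangle with corners $\kappa\wedge\kappa'$,
$\kappa$, $\kappa'$ and $\kappa\vee\kappa'$, whose sides have non-negative
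components, and obtain
\begin{equation}\label{J}
J(\kappa)J(\kappa')\le J(\kappa\wedge\kappa')\,J(\kappa\vee\kappa').
\end{equation}

Third, let $\nu_\ell'$ be the measures for the masses $m_i'$, and let $p_\ell$
and $p_\ell'$ be the densities of $\nu_\ell$ and $\nu_\ell'$ with respect to
$\mu_\ell=\nu_\ell+\nu_\ell'$. They can be chosen so that
\begin{equation}\label{p}
p_\ell(s)\,p_\ell'(t)\le p_\ell(s\wedge t)\,p_\ell'(s\vee t).
\end{equation}
This is an equality if $s\le t$. It is also an equality if
$\nu_\ell=\nu_\ell'$, with $p_\ell=p_\ell'=1/2$. There remains the kernel of a
quark with $m_i'>m_i$, at $s>t$. In the non-relativistic case $p_\ell$ and
$p_\ell'$ are the indicators of the points $m_i/2\epsilon<m_i'/2\epsilon$, and
the left side vanishes. In the relativistic case the ratio
$p_\ell'(s)/p_\ell(s)=\exp[-(m_i'^2-m_i^2)/4s]$ increases with $s$, which is
(\ref{p}).

Now put $P=J\prod p_\ell$, $P'=J\prod p_\ell'$ and $\mu=\prod\mu_\ell$. The
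three facts show that $(PG,\,P',\,P,\,P'G)$ satisfy the hypothesis of
(\ref{four}). Therefore
\begin{equation}\label{fin1}
\av{\Psi|fg|\Psi}\av{\Psi'|f|\Psi'}\le\av{\Psi|f|\Psi}\av{\Psi'|fg|\Psi'} .
\end{equation}
Next take $f=g=1$, keep $m_3$ fixed, and write $Z(m_1,m_2)=\av{\Psi|\Psi}$. We
apply (\ref{p}) to the kernels of quark 1, and (\ref{p}) with $s$ and $t$
exchanged to those of quark 2. With (\ref{J}) and (\ref{four}), this gives
\begin{equation}\label{fin2}
Z(m_1,m_2')\,Z(m_1',m_2)\le Z(m_1,m_2)\,Z(m_1',m_2').
\end{equation}

It remains to take limits, for which we use standard theorems \cite{RS}. As
$n\to\infty$ at fixed $\tau=n\epsilon$, the Trotter--Kato formula gives
$\Psi\to e^{-\tau H_\eta}\Phi$ in norm, where $H_\eta$ is the regularized
Hamiltonian. As $\eta\downarrow0$, the forms $H_\eta$ decrease to $H_0$ on a
common domain, so this vector tends to $e^{-\tau H_0}\Phi$. As
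$\tau\to\infty$, the normalized vector tends to the ground state, because
$\Phi>0$, and $-\ln Z/2\tau\to E$. Only bounded operators occur in
(\ref{fin1}) and (\ref{fin2}), so these become (\ref{corr}) and (\ref{sub}).
For unbounded $f$ and $g$, apply (\ref{corr}) to $F(r^2+1/j)$ and $\min(g,j)$
and let $j\to\infty$ by monotone convergence. This proves (\ref{corr}) and
(\ref{sub}).

We return to the baryons $(qqQ)$, with $r=r_{12}$. Every term linear in the
number of $d$ quarks cancels in $\delta_Q$. This removes all first-order
effects of $\Delta m$, including those in the chromomagnetic term, and the
electromagnetic interaction with $Q$. The light pair has
$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1$, and
$e_u^2+e_d^2-2e_ue_d=1$. In $S_Q$, the $qQ$ spin terms average to zero, and
$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=-3$ for $\Lambda_Q$. Hence
\begin{equation}\label{dS}
\delta_Q=\alpha\,\av{1/r-w}_Q,\qquad S_Q=4C\,\av{w}_Q .
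\end{equation}
The lower bound in (\ref{main}) is (\ref{corr}) with $f=1$ and $g=1/r-w$. For
the upper bound, take $f=1/r$ and $g=rw$. Then (\ref{corr}) reads
\begin{equation}\label{ratio}
\frac{\av{1/r}_{Q'}}{\av{1/r}_Q}\le\frac{\av{w}_{Q'}}{\av{w}_Q}
=\frac{S_{Q'}}{S_Q}\equiv\rho ,
\end{equation}
so that $\delta_{Q'}=\alpha\av{1/r}_{Q'}-\rho\,\alpha\av{w}_Q
\le\rho\,\delta_Q$. This proves (\ref{main}).

An unsmeared contact term is the limit $r_0\to0$ of the Yukawa form, provided
the pair density is bounded and continuous at the origin. The upper bound then
holds unchanged. Condition (a) fails, but $\av{1/r}_{Q'}\ge\av{1/r}_Q$ and
(\ref{dS}) still give $\delta_{Q'}\ge\delta_Q-\alpha(S_{Q'}-S_Q)/4C$. From $s$
to $c$, this relaxes the lower bound by only $0.014/\alpha_s$~MeV.

The same method applies to the isospin doublets. Define the spin averages
\[
\overline\Xi=\frac{\Xi+2\Xi^*}{3},\qquad
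\overline\Xi_c=\frac{\Xi_c+\Xi_c'+2\Xi_c^*}{4},\qquad
\overline\Xi_{cc}=\frac{\Xi_{cc}+2\Xi_{cc}^*}{3},
\]
in which all spin terms involving the light quark cancel. Let $D_{ab}$ be the
spin-averaged difference $(dab)-(uab)$. With the quarks ordered as $(q,a,b)$,
\begin{equation}\label{D}
D_{ab}=\Delta m\,\frac{\partial E}{\partial m_1}
-\alpha e_a\av{1/r_{12}}_{qab}-\alpha e_b\av{1/r_{13}}_{qab}.
\end{equation}
Put $\tilde\rho=2(\overline\Xi_c-\Xi_c)/(\Xi^*-\Xi)$. Then
\begin{equation}\label{doublets}
D_{cc}\le D_{sc}-\delta_c,\qquad
D_{sc}\le D_{ss}-\frac{4-\tilde\rho}{3}\,\delta_s .
\end{equation}
The first inequality needs neither (a) nor (b). The second needs (b) and
$\tilde\rho\le4$.

For the first, replace $s$ by $c$ in $(qsc)$. By (\ref{sub}), the $\Delta m$
term does not increase. By (\ref{corr}), neither inverse distance decreases,
and both are now multiplied by $-2\alpha/3$. Since $e_c-e_s=1$, we get
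$D_{cc}\le D_{sc}-\alpha\av{1/r_{12}}_{qsc}$. Finally
$\alpha\av{1/r_{12}}_{qsc}\ge\alpha\av{1/r_{12}}_{qqc}\ge\delta_c$.

For the second, let $U=\alpha\av{1/r_{12}}_{qss}$, so that
$U\ge\alpha\av{1/r_{12}}_{qqs}\ge\delta_s$. One has
$\Xi^*-\Xi=6C_{qs}\av{w_{qs}}_{qss}$. The $\Xi_c$ is the lowest spin state of
$(qsc)$, so a trial state with the $qs$ pair in spin 0 gives
$\overline\Xi_c-\Xi_c\ge3C_{qs}\av{w_{qs}}_{qsc}$. The argument leading to
(\ref{ratio}) then yields $\alpha\av{1/r_{12}}_{qsc}\le\tilde\rho\,U$, while
(\ref{corr}) gives $\alpha\av{1/r_{13}}_{qsc}\ge U$. The electric part of
(\ref{D}) is thus $2U/3$ for $D_{ss}$ and at most $(\tilde\rho-2)U/3$ for
$D_{sc}$. The $\Delta m$ term again does not increase, and the inequality
follows.

Table~\ref{Tab2} shows the numerical consequences. For
$(\Lambda_Q,\Sigma_Q,\Sigma_Q^*)$ we use the charge-averaged masses \cite{PDG}
$(1115.7,\,1193.2,\,1384.6)$, $(2286.5,\,2453.5,\,2518.1)$ and
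$(5619.6,\,5813.1,\,5832.5)$~MeV. They give $S_s=205$, $S_c=210$ and
$S_b=206$~MeV. Similarly $\tilde\rho=2\times116/215=1.08$. The other inputs,
in MeV, are from the compilation of Ref.~\cite{KR}: $\delta_s$,
$\Sigma_c^{++}-\Sigma_c^0=0.220\pm0.013$,
$(\Sigma_b^++\Sigma_b^-)/2=5813.1\pm0.3$, $D_{ss}=4.42\pm0.46$ and
$D_{sc}=1.35\pm0.21$.

\begin{table}[htb]
\caption{\label{Tab2}Ranges (in MeV) allowed by (\ref{main}) and
(\ref{doublets}). The errors come from the input masses only. The last line
uses the measured $\delta_c$; with $\delta_c\ge\delta_s$ instead, the limit is
$-0.2\pm0.2$.}
\centering
\begin{tabular}{lccc}
\hline
Quantity & Allowed range & Input error & Experiment\\
\hline
$\delta_c$ & 1.54 to 1.57 & $\pm0.09$ & $2.46^{+0.17}_{-0.34}$\\
$\Sigma_c^+-\Sigma_c^0$ & $-0.68$ to $-0.66$ & $\pm0.05$ &
$-1.12^{+0.17}_{-0.09}$\\
$\delta_b$ & 1.54 & $\pm0.09$ & \\
$\Sigma_b^0$ & 5812.3 & $\pm0.3$ & \\
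$\overline\Xi{}_c^{\,0}-\overline\Xi{}_c^{\,+}$ & $\le2.9$ & $\pm0.5$ &
$1.35\pm0.21$\\
$\overline\Xi{}_{cc}^{\,+}-\overline\Xi{}_{cc}^{\,++}$ & $\le-1.1$ &
$\pm0.4$ & \\
\hline
\end{tabular}
\end{table}

Once $\delta_s$, $S_s$ and $S_c$ are reproduced, the choice of potential,
quark masses and kinematics can move $\delta_c$ by only 0.04~MeV. The 1996
value lay far below this window. The Belle value lies 2.5 standard deviations
above it, and its central value would require $S_c\gtrsim330$~MeV instead of
210~MeV. The fitted $\delta_b=0.41$~MeV of Ref.~\cite{KR} violates the lower
bound. The AL1 and AP1 entries for $\delta_b$ in Table~\ref{Tab1} differ so
much from $\delta_c$ that they deserve to be recomputed.

A large spin-averaged $\Xi_c$ splitting is excluded, and the present data
respect the limit. For double charm, the bound makes $(ccu)$ the heavier
state. This sign agrees with the LHCb result
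$\Xi_{cc}^+-\Xi_{cc}^{++}=-1.77\pm0.84\pm0.15^{+1.90}_{-1.30}$~MeV
\cite{LHCb} and with the lattice value $-2.16(11)(17)$~MeV \cite{BMW}. Both
refer to spin 1/2, so a strict test awaits the $\Xi_{cc}^*$.

One may ask which modifications of the model could change $\delta_c$. The
empirical three-body term $A_3/(m_1m_2m_3)^{b_3}$ considered in
Ref.~\cite{VGRS1} cancels in $\delta_Q$ and in $S_Q$, and leaves (\ref{main})
intact. For $A_3<0$ and $b_3>0$, as in AL1, it also satisfies (\ref{sub}). A
running of $\alpha_s$ in the spin--spin term is already covered by the flavour
dependence of $C_{ij}$. A flavour-dependent central potential is not covered,
nor is the exact Y-shaped string.

Some restriction such as (\ref{class}) is necessary. Take the pair potential
$r^2+\lambda r^4$ with small $\lambda>0$ and non-relativistic kinematics. Let
$\mathbf x$ join the two light quarks and $\mathbf y$ join their midpoint to
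$Q$. To first order in $\lambda$, the distribution of $\mathbf x$ depends on
$m_Q$ only through the term $\frac53\lambda\av{y^2}x^2$, obtained by averaging
$\lambda(r_{13}^4+r_{23}^4)$ over $\mathbf y$. As $m_Q$ grows, $\av{y^2}$
decreases and the pair expands.

Higher orders in the chromomagnetic force are outside our bounds. The sign of
$\delta_Q$ survives them for an elementary reason, essentially that of
Ref.~\cite{VGRS2}: in any isospin-symmetric state,
$\delta_Q=\alpha\av{1/r-w\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2}
\ge\alpha\av{1/r-w}$, which is positive under (a). About the size of these
corrections we have only indications. Equation (\ref{corr}) requires
$S_b\ge S_c$, whereas the measured $S_b$ is 2\% below $S_c$, so the neglected
terms are at least of this order. The calculations of Ref.~\cite{VGRS2} treat
the spin forces to all orders and give $\delta_c/\delta_s$ between 0.93 and
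1.15. The measured ratio is $1.60^{+0.15}_{-0.24}$.

Pion loops are a more plausible source of a large effect, since
$\Sigma_c\to\Lambda_c\pi$ is open and $\Sigma\to\Lambda\pi$ is closed. Guo,
Hanhart and Mei{\ss}ner \cite{GHM} found that the $\pi^\pm-\pi^0$ mass
difference contributes $-0.73\pm0.16$~MeV to $\Sigma_c^+-\Sigma_c^0$. This has
the sign and the order of magnitude of the discrepancy. A comparison would
also need the corresponding loop for the hyperons.

In conclusion, for every flavour-independent potential of the class
(\ref{class}), making one quark heavier shrinks all interquark distances. With
first-order spin forces obeying (a) and (b), the resulting violation of
Franklin's rule has a definite sign and is bounded by the ratio $S_c/S_s$,
that is, by about 2.5\%. The difficulty with $\Sigma_c^+-\Sigma_c^0$, first
met in three numerical models, thus becomes a test of the whole class, and the
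present measurement deviates in the direction opposite to the old one. A
determination of the $\Sigma_c^+-\Lambda_c^+$ spacing to 0.05~MeV would settle
whether this deviation is real.

\begin{thebibliography}{99}

\bibitem{VGRS1} K. Varga, M. Genovese, J.-M. Richard and B. Silvestre-Brac,
\emph{Isospin Splittings of Baryons}, hep-ph/9712326.

\bibitem{VGRS2} K. Varga, M. Genovese, J.-M. Richard and B. Silvestre-Brac,
Phys. Rev. D 59 (1999) 014012, hep-ph/9803340.

\bibitem{Belle} J. Yelton {\sl et al.} (Belle Collaboration),
arXiv:2107.05615.

\bibitem{Rosner} J. L. Rosner, Phys. Rev. D 57 (1998) 4310.

\bibitem{KR} M. Karliner and J. L. Rosner, \emph{Status of isospin splittings
in mesons and baryons}, arXiv:1906.07799.

\bibitem{Isgur} N. Isgur, Phys. Rev. D 21 (1980) 779.

\bibitem{Capstick} S. Capstick, Phys. Rev. D 36 (1987) 2800.

\bibitem{Franklin} J. Franklin, Phys. Rev. D 12 (1975) 2077; D 53 (1996) 564.

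\bibitem{Hwang} C.-W. Hwang and C.-H. Chung, arXiv:0804.4044.

\bibitem{GHM} F.-K. Guo, C. Hanhart and U.-G. Mei{\ss}ner, arXiv:0809.2359.

\bibitem{CL} I. Cohen and H. J. Lipkin, Phys. Lett. B 106 (1981) 119.

\bibitem{RT} J.-M. Richard and P. Taxil, Ann. Phys. (N.Y.) 150 (1983) 267.

\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. 54 (1985) 1987.

\bibitem{Sellke} M. Sellke, arXiv:2402.18737. See also S. Buchholz, Probab.
Theory Relat. Fields 179 (2021) 969.

\bibitem{BMSV} R. Bazaes, C. Mukherjee, M. Sellke and S. R. S. Varadhan,
arXiv:2307.13058.

\bibitem{Miyao} T. Miyao, arXiv:1608.00648.

\bibitem{Four} R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete 43
(1978) 183. For the form used here, see S. Karlin and Y. Rinott,
J. Multivariate Anal. 10 (1980) 467, Theorem 2.1.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.4.

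\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical
Physics}, Vol. I, revised ed. (Academic Press, 1980), Secs. VIII.7, VIII.8 and
their supplements.

\bibitem{PDG} S. Navas {\sl et al.} (Particle Data Group), Phys. Rev. D 110
(2024) 030001.

\bibitem{LHCb} R. Aaij {\sl et al.} (LHCb Collaboration), arXiv:2603.28456.

\bibitem{BMW} S. Borsanyi {\sl et al.}, Science 347 (2015) 1452.

\end{thebibliography}
\end{document}
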